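\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\XX}{\mathbb{X}}
\newcommand{\YY}{\mathbb{Y}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\X}{{\boldsymbol{X}}}
\newcommand{\Y}{{\boldsymbol{Y}}}
\newcommand{\U}{{\boldsymbol{U}}}
\newcommand{\T}{{\boldsymbol{T}}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\BO}[1]{\langle #1\rangle}
\newcommand{\Ext}[1]{\lVert #1\rVert}

\begin{document}

\title{Linear Realizability and Uniform Continuity\\ beyond Metrizable Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We determine how far linear maps between coherence spaces can express uniform continuity. Matsumoto proved that a function between separable metrizable uniform spaces is uniformly continuous if and only if it is linearly realizable, provided that its domain is chain-connected. We remove both chain-connectedness and metrizability. Every uniform space whose topology has a countable cs-network (an $\aleph_0$-space) receives a coherent representation for which linear realizability is uniform continuity and stable realizability is sequential continuity. No larger class of spaces has continuous representations of this kind. We also characterize the spaces that can be treated while metric spaces keep their Cauchy representations, and the metric spaces for which Matsumoto's standard representations suffice.
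\end{abstract}

\section{Introduction}

Computable analysis rests on the agreement between \emph{continuity} of a function and its \emph{realizability} by a continuous map on names \cite{We00}. The range of this agreement is known exactly. Schr\"oder \cite{Sc02} showed that a topological space has an admissible representation if and only if it is $T_0$ and has a countable cs-network. Between admissibly represented spaces, the realizable functions are the sequentially continuous ones. Our aim is to find the range of a finer agreement, that between \emph{uniform continuity} and \emph{linearity}.

Girard's \emph{coherence spaces} \cite{Gi87} support stable maps and linear maps, the latter using one input token for each output token. Matsumoto and Terui \cite{MT16} matched stable maps with sequential continuity, and found that linear maps realize exactly the uniformly continuous real functions. Matsumoto \cite{Ma17} then gave every separable metrizable uniform space a \emph{standard representation}, whose tokens are the members of a sequence of uniform covers. The main theorem of \cite{Ma17} says that, for such spaces $\XX$ and $\YY$ with $\XX$ \emph{chain-connected}, a function $\XX\to\YY$ is linearly realizable if and only if it is uniformly continuous. As far as we know, this is the most general result so far. The following example shows why it needs a hypothesis on $\XX$.

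\begin{example}\label{ex-intro}
Let $\XX=\Real\times\mathbb{Z}$ and $f(x,k)=kx$. To approximate $f(x,k)$ within $2^{-m}$, one token suffices, of precision about $2^{-m}/(|k|+1)$. This precision depends on $k$. However, in the standard representation, small tokens on different lines exclude each other. A linear map may therefore wait for all of them at once and use the one that occurs. So $f$ is linearly realizable, although it is not uniformly continuous.
\end{example}

Non-metrizable spaces present a second obstacle. They have uncountably many degrees of precision, while only countably many tokens are available.

We overcome both obstacles by changing what a name is. A \emph{query} will be an infinite description of a uniform cover. A name of $x$ reads a finite part of any query and answers with a member of the cover that contains $x$. The tokens are these finite parts together with the answers, so there are countably many of them. On the other hand, a linear map has to commit itself to a single query, which forces uniform continuity.

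Our main result (Theorem \ref{thm-main}) applies to every uniform space whose topology has a countable cs-network, that is, to every \emph{$\aleph_0$-space}. It provides representations for which
\begin{center}
\emph{linearly realizable $=$ uniformly continuous,}\\
\emph{stably realizable $=$ sequentially continuous.}
\end{center}
Nothing is assumed about the uniformity beyond its topology. Thus linearity can express uniform continuity on every uniform space to which Schr\"oder's theorem applies. Among continuous representations, the class cannot be enlarged (Theorem \ref{thm-optimal}).

We then ask how much of the familiar representations can be kept. If metric spaces keep their Cauchy representations, exactly one further condition is needed, namely a countable cs-network at the diagonal (Theorem \ref{thm-cauchy}). If they keep their standard representations, Matsumoto's theorem extends to non-metrizable chain-connected spaces (Theorem \ref{thm-tight}). For metric spaces, chain-connectedness can be weakened to a necessary and sufficient condition (Theorem \ref{thm-standard}). That condition also shows that the change of representations in our main result is unavoidable.

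\paragraph{Plan of the paper.}
Notation is fixed in \S 2. In \S 3 we build representations from systems of queries and describe their realizers. The main theorem and its optimality are proved in \S 4.1. Cauchy and standard representations are treated in \S 4.2 and \S 4.3, and \S 5 discusses related work. Three longer proofs are given in the Appendix.

\section{Preliminaries}
\subsection{Uniform Spaces}

Our reference is \cite{Is64}. Uniform spaces are Hausdorff and nonempty, and carry their uniform topology. We use both covers and entourages. For a family of sets $\W$ and a relation $E$, put
\[
E(\W):=\bigcup_{W\in\W}W\times W,\qquad E[A]:=\{y:(x,y)\in E\mbox{ for some }x\in A\}.
\]
The sets $E(\W)$, with $\W$ a uniform cover, form a basis of entourages. A cover is uniform iff it is refined by $\{E[\{x\}]:x\in\XX\}$ for some entourage $E$. A space is \emph{chain-connected} if, for every uniform cover, any two points are linked by a finite chain of members of the cover, each meeting the next.

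\begin{definition}
A family $\mathcal{N}$ of subsets of $\XX$ is a \emph{network} if every open set is a union of members of $\mathcal{N}$. It is a \emph{cs-network} if, whenever $x_k\to x\in O$ with $O$ open, some $N\in\mathcal{N}$ with $N\subseteq O$ contains $x$ and almost all $x_k$. A uniform space with a countable cs-network is called an \emph{$\aleph_0$-space}.
\end{definition}

Here ``almost all'' means all but finitely many. Every cs-network is a network. The class of $\aleph_0$-spaces is due to Michael \cite{Mi66}, and its description by cs-networks to Guthrie \cite{Gu71}. In \cite{Sc02}, cs-networks are called pseudobases.

\begin{example}\label{ex-aleph}
A separable metrizable topological space is an $\aleph_0$-space under \emph{any} compatible uniformity, for instance the finest one. So are $\ell^2$ with its weak topology and the space $\mathcal{D}(\Omega)$ of test functions. Indeed, each of these two spaces has countably many separable metrizable subspaces such that every convergent sequence lies, with its limit, in one of them. Countable bases of these subspaces together form a cs-network. By contrast, $C[0,1]$ with pointwise convergence has a countable network but is not an $\aleph_0$-space \cite{Mi66}.
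\end{example}

\begin{lemma}\label{lem-covers}
Suppose that $\XX$ has a countable network. For every uniform cover $\mathcal{U}$ there are an open cover $(V_n)_{n\in\Nat}$ and an entourage $E$ such that $(E[V_n])_{n\in\Nat}$ is an open uniform cover refining $\mathcal{U}$.
\end{lemma}
\begin{proof}
Take an open entourage $E$ such that the sets $E[E[\{x\}]]$ refine $\mathcal{U}$. Since $\XX$ is Lindel\"of, countably many sets $V_n=E[\{x_n\}]$ cover it. The cover $(E[V_n])_n$ is uniform because $E[\{x\}]\subseteq E[V_n]$ for $x\in V_n$. \qed
\end{proof}

\subsection{Coherence Spaces and Representations}

We follow the conventions of \cite{Ma17}. A \emph{coherence space} $\X$ is a \emph{countable} set of tokens with a reflexive symmetric relation called coherence. Two tokens are \emph{strictly coherent} if they are coherent and distinct. A \emph{clique} is a set of pairwise coherent tokens, and an \emph{anti-clique} is a set containing no strictly coherent pair. The Scott topology on cliques has as a basis the sets $\BO{a_0}:=\{a:a_0\subseteq a\}$, for finite cliques $a_0$.

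A monotone map $F$ on cliques is \emph{stable} if, for every $\beta\in F(a)$, there is a least $a_0\subseteq a$ with $\beta\in F(a_0)$, and this $a_0$ is finite. Stable maps are Scott-continuous. A \emph{linear} map from $\X$ to $\Y$ is given by its \emph{trace}, a relation $R$ between tokens such that
\begin{itemize}
\item[{\bf (L)}] if $(\alpha,\beta)\neq(\alpha',\beta')$ are in $R$ and $\alpha,\alpha'$ are coherent, then $\beta,\beta'$ are strictly coherent.
\end{itemize}
The map is $F(a):=R[a]$, and its transpose is $F^\perp(\cc):=R^{-1}[\cc]$. Linear maps are stable, and both classes are closed under composition.

A \emph{representation} of $\XX$ is a partial surjection $\delta$ from the cliques of a coherence space onto $\XX$. If $\delta(a)=x$, then $a$ is a \emph{name} of $x$. We call $\delta$ \emph{continuous} if it is continuous for the Scott topology on its domain. A function $f$ between represented spaces is \emph{linearly} (\emph{stably}) \emph{realizable} if some linear (stable) map \emph{tracks} it, that is, sends every name of every $x$ to a name of $f(x)$. Two representations of $\XX$ are \emph{linearly isomorphic} if the identity is linearly realizable in both directions.

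The \emph{extent} $\Ext{\alpha}$ of a token is the set of points having a name that contains $\alpha$. An anti-clique $\cc$ is \emph{total} if it meets every name, and we put
\[
E(\cc):=\bigcup_{\alpha\in\cc}\Ext{\alpha}\times\Ext{\alpha}.
\]
The next lemma is the transposition argument of \cite[\S 3.2]{Ma17}.

\begin{lemma}\label{lem-transpose}
Let a linear map $F$ with trace $R$ track $f:\XX\to\YY$. If $(\alpha,\beta)\in R$, then $f(\Ext{\alpha})\subseteq\Ext{\beta}$. If $\cc$ is a total anti-clique for $\YY$, then $F^\perp(\cc)$ is a total anti-clique for $\XX$, and $f\times f$ maps $E(F^\perp(\cc))$ into $E(\cc)$.
\end{lemma}
\begin{proof}
If a name $a$ of $x$ contains $\alpha$, then the name $F(a)$ of $f(x)$ contains $\beta$. This gives the first and the last assertion. By {\bf (L)}, $F^\perp(\cc)$ is an anti-clique. It meets every name $a$ because $\cc$ meets $F(a)$. \qed
\end{proof}

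\section{Representations from Queries}
\subsection{Query Systems}

For $q\in\Nat^\Nat$, let $q|k$ be its prefix of length $k$. Two finite strings are \emph{comparable} if one is a prefix of the other.

\begin{definition}
A \emph{query system} on $\XX$ is a subspace $Q\subseteq\Nat^\Nat$, together with a cover $\W^q=(W^q_n)_{n\in\Nat}$ of $\XX$ for each $q\in Q$, such that:
\begin{itemize}
\item[{\bf (Q1)}] the covers $\W^q$ form a basis of the uniformity;
\item[{\bf (Q2)}] for all $x$ and $n$, the set $\{q\in Q:x\in W^q_n\}$ is open in $Q$.
\end{itemize}
It is \emph{sequential} if it satisfies the following strengthening of {\bf (Q2)}:
\begin{itemize}
\item[{\bf (Q3)}] if $q_k\to q$ in $Q$ and $x_k\to x\in W^q_n$, then $x_k\in W^{q_k}_n$ for almost all $k$.
\end{itemize}
\end{definition}

No definability condition is imposed on $Q$. All query systems will use the same coherence space $\U$. Its tokens are the pairs $(s,n)$ of a finite string $s\in\Nat^{<\omega}$ and a number $n$. Two tokens are strictly coherent iff their strings are incomparable.

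We say that $(s,n)$ lies \emph{along} $w\in\Nat^\Nat$ if $s$ is a prefix of $w$. A clique $a$ has at most one token along $w$. If it has one, say $(s,n)$, we write $a(w)=n$. Define
\[
\delta_Q(a)=x\quad\Longleftrightarrow\quad\mbox{for every $q\in Q$, $a(q)$ is defined and $x\in W^q_{a(q)}$.}
\]
By {\bf (Q1)} and the Hausdorff condition, $a$ names at most one point.

Call $(s,n)$ \emph{valid at $x$} if $x\in W^q_n$ for all $q\in Q$ extending $s$. By {\bf (Q2)}, if $x\in W^q_n$, then $(q|k,n)$ is valid at $x$ for all large $k$. The following lemma is the key point: since a name may postpone its answers, the names can recognize which sequences are queries.

\begin{lemma}\label{lem-names}
Let $x\in\XX$.
\begin{itemize}
\item[(i)] The point $x$ has a name.
\item[(ii)] A token belongs to some name of $x$ iff it is valid at $x$.
\item[(iii)] Let $\cc$ be an anti-clique meeting every name of $x$. There is a unique $w\in\Nat^\Nat$ along which all tokens of $\cc$ lie. Moreover $w\in Q$, and $\cc$ contains every token along $w$ that is valid at $x$.
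\end{itemize}
\end{lemma}
\begin{proof}
(i) Along every $q\in Q$ lies a token valid at $x$. Among the strings of tokens valid at $x$, take the minimal ones, and choose one valid token for each. These tokens form a name $a$ of $x$.

For any $w\in\Nat^\Nat$ we modify $a$ as follows. If $a$ has a token $(s,n)$ along $w$, replace it by all the tokens $((w|k)j,\,n)$ with $k\geq|s|$ and $j\neq w(k)$. Otherwise change nothing. The result $a_w$ is a clique with no token along $w$, and $a_w(q)=a(q)$ for every $q\in Q\setminus\{w\}$.

(ii) Tokens in a name of $x$ are valid at $x$ by definition. Conversely, let $(s,n)$ be valid at $x$ and let $w$ extend $s$. Consider the clique
\[
b:=\{(s,n)\}\cup\{(t,m)\in a_w: t\mbox{ is incomparable with }s\}.
\]
If $q\in Q$ extends $s$, then $b(q)=n$ is a correct answer. Otherwise $q\neq w$, and $a_w$ has a token $(t,m)$ along $q$. The string $t$ does not extend $s$. It is not a prefix of $s$ either, since it is not a prefix of $w$. Hence $b(q)=a(q)$. So $b$ is a name of $x$.

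(iii) The strings in $\cc$ are pairwise comparable, so all tokens of $\cc$ lie along some $w$. If $w\notin Q$, then $a_w$ is a name of $x$ disjoint from $\cc$. Hence $w\in Q$. A token along $w$ that is valid at $x$ belongs to a name of $x$ by (ii). It is the only token of that name along $w$, so it belongs to $\cc$. In particular $\cc$ contains arbitrarily long strings, which makes $w$ unique. \qed
\end{proof}

\begin{proposition}\label{prop-basis}
The representation $\delta_Q$ is continuous. The sets $E(\cc)$, for total anti-cliques $\cc$, form a basis of entourages of $\XX$.
\end{proposition}
\begin{proof}
For $q\in Q$, let $\cc_q$ be the set of all tokens along $q$. It is a total anti-clique, and $\Ext{(s,n)}\subseteq W^q_n$ for $(s,n)\in\cc_q$. Thus $E(\cc_q)\subseteq E(\W^q)$. Continuity follows too: every name of $x$ has a token whose extent lies in a member of $\W^q$ containing $x$.

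Now let $\cc$ be any total anti-clique. The sequence $w\in Q$ of Lemma \ref{lem-names}(iii) is the same for all points. If $x,y\in W^w_n$, then for large $k$ the token $(w|k,n)$ is valid at both. It belongs to $\cc$, and its extent contains $x$ and $y$. Hence $E(\cc)\supseteq E(\W^w)$ is an entourage. \qed
\end{proof}

\subsection{Realizers Induced by Reductions}

Let $Q$ and $Q'$ be query systems on $\XX$ and $\YY$. A \emph{reduction} for $f:\XX\to\YY$ is a pair of continuous maps $\varphi:Q'\to Q$ and $\psi:Q'\times\Nat\to\Nat$ such that
\[
f\big(W^{\varphi(q)}_n\big)\subseteq W^q_{\psi(q,n)}\qquad(q\in Q',\ n\in\Nat).
\]
Thus $\varphi$ translates a query about $f(x)$ into a query about $x$, and $\psi$ translates the answer back.

\begin{proposition}\label{prop-linear}
With respect to $\delta_Q$ and $\delta_{Q'}$, every function with a reduction is linearly realizable, and every linearly realizable function is uniformly continuous.
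\end{proposition}
\begin{proof}
The second assertion follows from Lemma \ref{lem-transpose} and Proposition \ref{prop-basis}.

For the first, say that a string $t$ \emph{forces} $(s,n,m)$ if some $q\in Q'$ extends $t$, and for every such $q$ the sequence $\varphi(q)$ extends $s$ and $\psi(q,n)=m$. Let $R$ consist of the pairs $((s,n),(t,m))$ such that $t$ forces $(s,n,m)$ and no proper prefix of $t$ does.

To check {\bf (L)}, take $((s,n),(t,m))$ and $((s',n'),(t',m'))$ in $R$ with coherent inputs. Suppose that $t$ is a prefix of $t'$, and choose $q\in Q'$ extending $t'$. Both inputs lie along $\varphi(q)$, so they are equal. Then $m=\psi(q,n)=m'$, and $t=t'$ by minimality. Hence distinct pairs with coherent inputs have strictly coherent outputs, and $R$ defines a linear map $F$.

Let $a$ name $x$ and let $q\in Q'$. Let $(s,n)$ be the token of $a$ along $\varphi(q)$, and put $m=\psi(q,n)$. By continuity, some prefix of $q$ forces $(s,n,m)$, so $F(a)(q)=m$. Since $x\in W^{\varphi(q)}_n$, we have $f(x)\in W^q_m$. So $F$ tracks $f$. \qed
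\end{proof}

For stable maps no reduction is needed. The proof is in \S\ref{A-stable}.

\begin{proposition}\label{prop-stable}
If $Q$ and $Q'$ are sequential, a function $\XX\to\YY$ is stably realizable iff it is sequentially continuous.
\end{proposition}

\section{Coherent Representations of Uniform Spaces}
\subsection{Linear Realizability for $\aleph_0$-Spaces}

It remains to find query systems for which every uniformly continuous function has a reduction. For each $\aleph_0$-space $\XX$, fix a countable cs-network closed under finite intersections. Fix an enumeration $(N_i)_{i\in\Nat}$ in which every member occurs infinitely often. For $r\subseteq\Nat$, write
\[
N(r):=\bigcup_{i\in r}N_i,\qquad r_{\leq j}:=r\cap\{0,\dots,j\}.
\]
Call $r$ a \emph{code} if, whenever $x_k\to x\in N(r)$, there is $j$ such that $N(r_{\leq j})$ contains almost all $x_k$. Every open set $O$ equals $N(r)$ for the code $r=\{i:N_i\subseteq O\}$.

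Given a function $f:\XX\to\YY$ between $\aleph_0$-spaces and $r\subseteq\Nat$, put
\[
f^*r:=\{i: f(N^{\XX}_i)\subseteq N^{\YY}(r_{\leq i})\}.
\]
Whether $i\in f^*r$ depends only on $r_{\leq i}$, so $f^*$ is a continuous map $2^\Nat\to2^\Nat$. The next proof adapts the usual diagonal argument for pseudobases \cite{Sc02}.

\begin{lemma}\label{lem-pullback}
If $f$ is sequentially continuous and $r$ is a code, then $f^*r$ is a code and $N^{\XX}(f^*r)=f^{-1}(N^{\YY}(r))$.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is clear. Let $x_k\to x$ with $f(x)\in N^{\YY}(r)$. It suffices to find $i\in f^*r$ such that $N^{\XX}_i$ contains $x$ and almost all $x_k$.

Enumerate the members of the cs-network that contain $x$ and almost all $x_k$, and let $M_j$ be the intersection of the first $j+1$. The sets $M_j$ decrease, and every neighbourhood of $x$ includes one of them. Suppose that for every $j$ there is $y_j\in M_j$ with $f(y_j)\notin N^{\YY}(r_{\leq j})$. Then $y_j\to x$, so $f(y_j)\to f(x)$, which contradicts that $r$ is a code. Hence $f(M_j)\subseteq N^{\YY}(r_{\leq j})$ for some $j$. Any $i\geq j$ with $N^{\XX}_i=M_j$ is as required. \qed
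\end{proof}

Let $Q_\XX$ be the set of sequences $q=(r_n)_{n\in\Nat}$ of codes such that $(N(r_n))_n$ is a uniform cover, and put $W^q_n:=N(r_n)$. We regard $Q_\XX$ as a subspace of $(2^\Nat)^\Nat\cong2^\Nat\subseteq\Nat^\Nat$.

This is a sequential query system. Condition {\bf (Q1)} follows from Lemma \ref{lem-covers}. For {\bf (Q3)}, let $x_k\to x\in N(r_n)$ and $q_k\to q$. For some $j$, almost all $x_k$ lie in $N((r_n)_{\leq j})$. The $n$-th component of $q_k$ includes $(r_n)_{\leq j}$ for almost all $k$, as required. We write $\delta_\XX$ for the continuous representation $\delta_{Q_\XX}$.

\begin{theorem}\label{thm-main}
Let $\XX$ and $\YY$ be uniform spaces that are $\aleph_0$-spaces, represented by $\delta_\XX$ and $\delta_\YY$. For every function $f:\XX\to\YY$:
\begin{itemize}
\item[(a)] $f$ is linearly realizable iff it is uniformly continuous;
\item[(b)] $f$ is stably realizable iff it is sequentially continuous.
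\end{itemize}
\end{theorem}
\begin{proof}
Let $f$ be uniformly continuous. For $q=(r_n)_n\in Q_\YY$, put $\varphi(q):=(f^*r_n)_n$. By Lemma \ref{lem-pullback}, this is a sequence of codes for the sets $f^{-1}(W^q_n)$. These sets form a uniform cover, so $\varphi(q)\in Q_\XX$. The map $\varphi$ is continuous, and together with $\psi(q,n):=n$ it is a reduction. Now (a) follows from Proposition \ref{prop-linear} and (b) from Proposition \ref{prop-stable}. \qed
\end{proof}

Applied to the identity, the theorem shows that $\delta_\XX$ is independent of the chosen cs-network up to linear isomorphism. We now show that the hypothesis cannot be weakened.

\begin{proposition}\label{prop-necessary}
Fix continuous representations of $[0,1]$ and of the Cantor space $2^\Nat$. Let $\delta$ be any representation of a uniform space $\XX$.
\begin{itemize}
\item[(i)] If every uniformly continuous function $\XX\to[0,1]$ is stably realizable, then $\delta$ is continuous and $\XX$ has a countable network.
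\item[(ii)] If $\delta$ is continuous and every continuous function $2^\Nat\to\XX$ is stably realizable, then $\XX$ is an $\aleph_0$-space.
\end{itemize}
\end{proposition}
\begin{proof}
Let $\mathcal{N}$ be the countable family of the sets $\delta(\BO{b})$, for finite cliques $b$.

(i) For each uniformly continuous $g:\XX\to[0,1]$, the map $g\circ\delta$ is continuous. These functions $g$ generate the topology, so $\delta$ is continuous. Hence $\mathcal{N}$ is a network.

(ii) Let $\gamma$ be the representation of $2^\Nat$. There is a name $a$ such that $\gamma(\BO{a_0})$ is infinite for every finite $a_0\subseteq a$, since otherwise $2^\Nat$ would be a countable union of finite sets. So we can choose names $a_k\to a$ such that the points $p_k:=\gamma(a_k)$ are pairwise distinct and differ from $p:=\gamma(a)$. By continuity, $p_k\to p$. Choose pairwise disjoint clopen sets $C_k\ni p_k$ that miss $p$.

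Let $x_k\to x\in O$, with $O$ open in $\XX$. Define $f$ to be $x_k$ on $C_k$ and $x$ outside $\bigcup_kC_k$. It is continuous, so a stable map $F$ tracks it. Then $F(a_k)\to F(a)$, and these cliques name $x_k$ and $x$. By continuity of $\delta$, some finite $b\subseteq F(a)$ satisfies $\delta(\BO{b})\subseteq O$. Almost all $F(a_k)$ include $b$, so $\delta(\BO{b})$ contains $x$ and almost all $x_k$. Thus $\mathcal{N}$ is a cs-network. \qed
\end{proof}

Continuous functions on $2^\Nat$ are uniformly continuous, so we obtain:

\begin{theorem}\label{thm-optimal}
Let $\mathcal{K}$ be a class of uniform spaces containing $2^\Nat$. The members of $\mathcal{K}$ can be given continuous representations for which linear realizability coincides with uniform continuity if and only if they are all $\aleph_0$-spaces.
\end{theorem}

If $\mathcal{K}$ also contains $[0,1]$, then by Proposition \ref{prop-necessary}(i) continuity need only be assumed for the representation of $[0,1]$.

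\subsection{Keeping the Cauchy Representations}

Let $\MM$ be a separable metric space with a dense sequence $(z_n)_n$, and write $B(z,\varepsilon)$ for open balls. The \emph{Cauchy representation} $\kappa_\MM$ has the tokens $(m,n)\in\Nat^2$, where $m$ is called the \emph{level}. Two tokens are strictly coherent iff their levels differ. A name of $z$ consists of one token $(m,n)$ for each $m$, with $z\in B(z_n,2^{-m})$. This representation is continuous.

It comes from a query system. Let $Q$ be the discrete set of constant sequences $\bar m$, and put $W^{\bar m}_n:=B(z_n,2^{-m})$. The traces
\[
\{((m,n),(\bar m|1,n)):m,n\in\Nat\},\qquad\{((\bar m|k,n),(m,n)):k,m,n\in\Nat\}
\]
satisfy {\bf (L)} and show that $\kappa_\MM$ and $\delta_Q$ are linearly isomorphic.

\begin{proposition}\label{prop-to-metric}
Let $\XX$ be represented by any query system, and $\MM$ by $\kappa_\MM$. A function $f:\XX\to\MM$ is linearly realizable iff it is uniformly continuous. In particular, this holds between arbitrary separable metric spaces with their Cauchy representations.
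\end{proposition}
\begin{proof}
Let $f$ be uniformly continuous. For each $m$, choose a query $\varphi(\bar m)$ whose cover refines $(f^{-1}(B(z_n,2^{-m})))_n$, and let $\psi(\bar m,\cdot)$ witness the refinement. Both maps are continuous, since their domains are discrete. Apply Proposition \ref{prop-linear}. \qed
\end{proof}

Maps \emph{out of} metric spaces require more. Call a sequence of pairs $(x_k,y_k)$ \emph{null} if every entourage contains almost all its terms.

\begin{definition}
A \emph{cs-network at the diagonal} is a family $\mathcal{D}$ of subsets of $\XX\times\XX$ such that, for every null sequence and every entourage $E$, some $D\in\mathcal{D}$ with $D\subseteq E$ contains almost all terms of the sequence. A \emph{diagonal $\aleph_0$-space} is an $\aleph_0$-space with a countable cs-network at the diagonal.
\end{definition}

Separable metric spaces are diagonal $\aleph_0$-spaces. So is every topological group that is an $\aleph_0$-space, with its left uniformity: take the sets $\{(x,y):x^{-1}y\in N_i\}$. This covers $\mathcal{D}(\Omega)$ and the weak $\ell^2$ of Example \ref{ex-aleph}.

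\begin{theorem}\label{thm-cauchy}
Let $\MM$ range over separable metric spaces with their Cauchy representations.
\begin{itemize}
\item[(i)] A uniform space $\XX$ has a representation for which linear realizability and uniform continuity coincide on all functions $\XX\to\MM$ iff it has a countable network.
\item[(ii)] It has a representation for which they coincide on all functions $\XX\to\MM$ and $\MM\to\XX$ iff it is a diagonal $\aleph_0$-space.
\item[(iii)] All diagonal $\aleph_0$-spaces have representations $\delta^\Delta_\XX$, given by query systems, such that (a) and (b) of Theorem \ref{thm-main} hold and $\delta^\Delta_\MM$ is linearly isomorphic to $\kappa_\MM$.
\end{itemize}
\end{theorem}

The proof is in \S\ref{A-cauchy}. The three classes of spaces are different. Example \ref{ex-aleph} separates countable networks from $\aleph_0$-spaces, and the next example gives the other separation.

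\begin{example}
Let $T$ be the binary tree and $\XX=T\times\{0,1\}$. For each finite union $A$ of antichains of $T$, let $E_A$ be the equivalence relation that identifies $(t,0)$ with $(t,1)$ for $t\notin A$. These relations form a basis of a uniformity. Its topology is discrete, so $\XX$ is an $\aleph_0$-space. The pairs $((t,0),(t,1))$ along any branch form a null sequence.

Let $\mathcal{D}$ be a countable family of relations, and put $T_D:=\{t:((t,0),(t,1))\in D\}$. Say that $D$ \emph{absorbs} a branch if $T_D$ contains almost all its nodes. Given $D$ and a node $u$, at most one branch through $u$ is absorbed by $D$ and contains all nodes of $T_D$ above $u$. Choose a branch $\xi$ outside this countable set of exceptions. For every $D\in\mathcal{D}$ absorbing $\xi$, the set $T_D$ has nodes that leave $\xi$ at arbitrarily large heights. Pick one such node for each such $D$, all leaving $\xi$ at different heights. They form an antichain $A$, and no $D\in\mathcal{D}$ absorbing $\xi$ is included in $E_A$. So $\XX$ is not a diagonal $\aleph_0$-space.
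\end{example}

\subsection{Keeping the Standard Representations}

We recall the \emph{standard representation} of \cite{Ma17}. Let $(\mathcal{U}_m)_{m\in\Nat}$ be a basis of a uniformity consisting of countable covers by nonempty sets. The tokens of level $m$ are the members of $\mathcal{U}_m$. Two tokens are strictly coherent iff their levels differ and their sets intersect. A name of $x$ has one token of each level, and all its tokens contain $x$. We allow a cover to list a set several times, each occurrence being a separate token. All standard representations of a space are linearly isomorphic (see \cite{Ma17} or \S\ref{A-standard}).

Standard representations are obtained from Cauchy representations by a general operation. The \emph{tightening} $\delta^\flat$ of a representation $\delta$ keeps only the tokens with nonempty extent. Two of them are strictly coherent iff they were so before and their extents intersect. The names are unchanged. Thus $\kappa_\MM^\flat$ is a standard representation of $\MM$.

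Tightening preserves linear realizability. Indeed, restrict a trace that tracks $f$ to the inputs with nonempty extent. If the extents of two inputs share a point $x$, the extents of their outputs share $f(x)$ by Lemma \ref{lem-transpose}, so {\bf (L)} still holds. Consequently $(\delta^\Delta_\MM)^\flat$ is linearly isomorphic to the standard representation, and the main theorem of \cite{Ma17} is the metrizable case of the following.

\begin{theorem}\label{thm-tight}
Let $\XX$ and $\YY$ be diagonal $\aleph_0$-spaces, represented by $(\delta^\Delta_\XX)^\flat$ and $(\delta^\Delta_\YY)^\flat$. If $\XX$ is chain-connected, a function $\XX\to\YY$ is linearly realizable iff it is uniformly continuous. The same holds for all $\aleph_0$-spaces, with $\delta_\XX^\flat$ and $\delta_\YY^\flat$.
\end{theorem}
\begin{proof}
Uniformly continuous functions remain realizable after tightening. For the converse, the anti-cliques $\cc_q$ of $\YY$, restricted to the remaining tokens, are still total. By Lemma \ref{lem-transpose}, it suffices to show that $E(\cc)$ is an entourage for every total anti-clique $\cc$ of the tightened representation of $\XX$.

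Put $\cc_x:=\{\alpha\in\cc:x\in\Ext{\alpha}\}$. This is an anti-clique of $\U$ itself, and it meets every name of $x$. Let $w(x)$ be the query given by Lemma \ref{lem-names}(iii). Suppose that $x,y\in W^{w(x)}_n$. For all large $k$, the token $(w(x)|k,n)$ is valid at $x$ and $y$. It belongs to $\cc_x$, and hence also to $\cc_y$. Therefore $w(y)=w(x)$ and $(x,y)\in E(\cc)$.

Fix a point $x_0$ and let $w:=w(x_0)$. We have shown that $\{y:w(y)=w\}$ includes every member of $\W^w$ that it meets. By chain-connectedness, this set is all of $\XX$. Hence $E(\cc)\supseteq E(\W^w)$. \qed
\end{proof}

Finally we give the exact range of the standard representations. In a metric space, write $x\sim_\varepsilon y$ if $x$ and $y$ are joined by a finite sequence of points with consecutive distances less than $\varepsilon$.

\begin{theorem}\label{thm-standard}
For a separable metric space $(\XX,d)$, the following are equivalent. In (i)--(iii), the target space has its standard representation.
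\begin{itemize}
\item[(i)] With the standard representation of $\XX$, linear realizability and uniform continuity coincide on functions $\XX\to\YY$, for all separable metrizable $\YY$.
\item[(ii)] The same holds for $\YY=\Real$.
\item[(iii)] Statement (i) holds with some representation of $\XX$ in place of the standard one.
\item[(iv)] Whenever $x_k\neq y_k$ and $d(x_k,y_k)\to0$, there is a point $x$ such that, for every $\varepsilon>0$, we have $x_k\sim_\varepsilon x$ for infinitely many $k$.
\end{itemize}
\end{theorem}

The proof is in \S\ref{A-standard}. Condition (iv) holds for chain-connected spaces, compact spaces, uniformly discrete spaces and $\Real\times2^\Nat$. It fails for the space of Example \ref{ex-intro}. By (iii), no representation of that space works as long as all targets keep their standard representations.

\section{Related and Future Work}

\paragraph{Admissibility.}
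Coherent representations come from \cite{MT16}, and the view of total anti-cliques as uniform covers comes from \cite{Ma17}. Naming a point by its answers to tests follows Schr\"oder's use of double duals, in which a point is named by its action on open sets or on real functions \cite{Sc20}. Our tests are uniform covers, and Lemma \ref{lem-names} shows that a linear map must use exactly one of them at a time. The reductions of \S 3.2 have the shape of Dialectica morphisms \cite{dP89} and of Weihrauch reductions, viewed as morphisms of containers (see \cite[\S 2.3]{PP26}).

\paragraph{Uniform topology.}
Condition (iv) of Theorem \ref{thm-standard} is a chain version of Atsuji's characterization of the metric spaces on which continuity implies uniform continuity \cite{At58}. That characterization asks for a genuine cluster point of $(x_k)_k$. Other countability conditions on uniformities, and their relation to networks, are studied by Banakh \cite{Ba16}.

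\paragraph{Effectivity and totality.}
Our realizers are not claimed to be computable, and the domains of our representations are not claimed to be totalities in the sense of \cite{Ma17}. It would be interesting to know for which spaces either property can be achieved. We also leave open which classes of spaces can be treated if discontinuous representations are allowed in Theorem \ref{thm-optimal}.

\appendix
\section{Miscellaneous Proofs}

\subsection{The Proof of Proposition \ref{prop-stable}}\label{A-stable}

Let $\T$ be the coherence space of finite strings, two strings being coherent iff they are comparable. For $p\in\Nat^\Nat$, let $\hat p$ be the clique of its prefixes. In the next two lemmas, $Q$ is a sequential query system on $\XX$.

\begin{lemma}\label{lem-lift}
For every $P\subseteq\Nat^\Nat$ and every continuous $g:P\to\XX$, there is a linear map $G$ from $\T$ to $\U$ with $\delta_Q(G(\hat p))=g(p)$ for all $p\in P$.
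\end{lemma}
\begin{proof}
Call a pair $(u,s)$ of strings of equal length \emph{decided} if there is $n$ such that $g(p)\in W^q_n$ for all $p\in P$ extending $u$ and all $q\in Q$ extending $s$. Let $n(u,s)$ be the least such $n$. The trace of $G$ consists of the pairs $(u,(s,n(u,s)))$ such that $(u,s)$ is decided and no shorter pair of prefixes is. If two elements of the trace have comparable strings $u,u'$ and comparable strings $s,s'$, they are equal by minimality. This gives {\bf (L)}.

By {\bf (Q3)}, each set $\{(p,q):g(p)\in W^q_n\}$ is sequentially open in the metrizable space $P\times Q$, hence open. These sets cover $P\times Q$. So for every $(p,q)$, some pair $(p|k,q|k)$ is decided, and $G(\hat p)$ answers $q$ correctly. \qed
\end{proof}

\begin{lemma}\label{lem-read}
There are a set $P\subseteq\Nat^\Nat$, a continuous $g:P\to\XX$ and a stable map $S$ from $\U$ to $\T$ such that every name $a$ satisfies $S(a)=\hat p$ for some $p\in P$ with $g(p)=\delta_Q(a)$.
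\end{lemma}
\begin{proof}
Identify the tokens of $\U$ with natural numbers, and let $(q_i)_i$ be dense in $Q$. Let $S(a)$ be the set of strings $\alpha_0\cdots\alpha_{k-1}$ such that each $\alpha_i$ belongs to $a$ and lies along $q_i$. This is a clique of $\T$. The map $S$ is stable, since the least subclique producing this string is $\{\alpha_0,\dots,\alpha_{k-1}\}$. For a name $a$ we have $S(a)=\hat p_a$, where $p_a(i)$ is the token of $a$ along $q_i$. Let $P$ be the set of these $p_a$.

Fix a name $a$ and $q\in Q$. By density, the token of $a$ along $q$ is $p_a(i)$ for some $i$. Any name $b$ with $p_b(i)=p_a(i)$ contains that token, so $(\delta_Q(a),\delta_Q(b))\in E(\W^q)$. By {\bf (Q1)} and the Hausdorff condition, $g(p_a):=\delta_Q(a)$ is well defined and continuous. \qed
\end{proof}

We now prove the proposition. Let $f:\XX\to\YY$ be sequentially continuous, and take $P$, $g$ and $S$ from Lemma \ref{lem-read}. Since $P$ is metrizable, $f\circ g$ is continuous. Lemma \ref{lem-lift}, applied to $f\circ g$ and $Q'$, gives a map $G$, and the stable map $G\circ S$ tracks $f$.

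Conversely, let a stable map $F$ track $f$, and let $x_k\to x$. Apply Lemma \ref{lem-lift} to a set $P$ consisting of a convergent sequence of distinct points and its limit. This gives names $a_k\to a$ of $x_k$ and $x$. Since $F$ and $\delta_{Q'}$ are continuous, $f(x_k)\to f(x)$. \qed

\subsection{The Proof of Theorem \ref{thm-cauchy}}\label{A-cauchy}

\paragraph{Proof of (i).}
Necessity is Proposition \ref{prop-necessary}(i). For sufficiency, let $(N_i)_i$ be a network. Take as queries all sequences $(r_n)_n$ of subsets of $\Nat$ such that $(N(r_n))_n$ is a uniform cover. Condition {\bf (Q1)} follows from Lemma \ref{lem-covers}. Condition {\bf (Q2)} holds because $x\in N(r_n)$ is witnessed by a single $i\in r_n$. Apply Proposition \ref{prop-to-metric}.

\paragraph{Proof of (iii), and sufficiency in (ii).}
For each diagonal $\aleph_0$-space, fix a countable cs-network at the diagonal closed under finite intersections. Enumerate it as $(D_i)_i$, with every member occurring infinitely often, and put $D(e):=\bigcup_{i\in e}D_i$. Call $e\subseteq\Nat$ a \emph{modulus} if, for every null sequence, some $D(e_{\leq j})$ contains almost all its terms. For every entourage $E$, the set $\{i:D_i\subseteq E\}$ is a modulus.

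For a uniformly continuous $f:\XX\to\YY$, put
\[
f^*e:=\{i:(f\times f)(D^{\XX}_i)\subseteq D^{\YY}(e_{\leq i})\}.
\]
This depends continuously on $e$. We claim that $f^*e$ is a modulus whenever $e$ is. Given a null sequence in $\XX$, take members $M_0\supseteq M_1\supseteq\cdots$ of the network at the diagonal, each containing almost all its terms, such that every entourage includes some $M_j$. Suppose that each $M_j$ contains a pair whose image is outside $D^{\YY}(e_{\leq j})$. These pairs form a null sequence, and so do their images, which contradicts that $e$ is a modulus. So some $M_j$ is mapped into $D^{\YY}(e_{\leq j})$. Any $i\geq j$ with $D^{\XX}_i=M_j$ lies in $f^*e$, which proves the claim.

A query is now a triple $q=((r_n)_n,(r'_n)_n,e)$ of two sequences of codes and a modulus, such that
\begin{itemize}
\item $(N(r_n))_n$ is a uniform cover and $(N(r'_n))_n$ is a cover;
\item $D(e)[N(r'_n)]\subseteq N(r_n)$ for every $n$.
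\end{itemize}
As before, we regard triples as points of $2^\Nat$ and put $W^q_n:=N(r_n)$. Lemma \ref{lem-covers} gives {\bf (Q1)}, and {\bf (Q3)} holds as in \S 4.1. Let $\delta^\Delta_\XX$ be the resulting representation.

By Lemma \ref{lem-pullback} and the claim, applying $f^*$ to every component of a query for $\YY$ gives a query for $\XX$. This is a reduction, with $\psi(q,n)=n$. So (a) and (b) follow from Propositions \ref{prop-linear} and \ref{prop-stable}.

Next let $f:\MM\to\XX$ be uniformly continuous, where $\MM$ has the query system of constant sequences. We construct a reduction for $f$. Given a query $q=((r_n)_n,(r'_n)_n,e)$ for $\XX$, there is $m$ such that
\[
d(z,z')<2^{-m}\quad\Longrightarrow\quad(f(z),f(z'))\in D(e_{\leq m}).
\]
Otherwise the images of counterexamples for $m=0,1,\dots$ would form a null sequence violating that $e$ is a modulus. Put $\varphi(q):=\bar m$ for the least such $m$. For $l\in\Nat$, find the first pair $(i,n)$, in a fixed enumeration of $\Nat^2$, with $i\in r'_n$ and $f(z_l)\in N_i$. Put $\psi(q,l):=n$. Each of these values depends on only finitely many bits of $q$, so $\varphi$ and $\psi$ are continuous. Moreover,
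\[
f(B(z_l,2^{-m}))\subseteq D(e)[N(r'_n)]\subseteq W^q_n.
\]
So $(\varphi,\psi)$ is a reduction. Propositions \ref{prop-linear} and \ref{prop-to-metric} now give sufficiency in (ii). Taking $f$ to be the identity shows that $\delta^\Delta_\MM$ and $\kappa_\MM$ are linearly isomorphic.

\paragraph{Necessity in (ii).}
Let $\delta$ be a representation as in (ii). By Proposition \ref{prop-necessary}, $\XX$ is an $\aleph_0$-space. For each token $\alpha$ that lies in some total anti-clique, put
\[
D_\alpha:=\bigcap\{E(\cc'):\cc'\mbox{ is a total anti-clique containing }\alpha\}.
\]
We show that these countably many sets form a cs-network at the diagonal. Fix an entourage $E$ and a null sequence $(x_k,y_k)_k$.

Choose a uniformly continuous pseudometric $\rho$ on $\XX$ with $\{\rho<2\}\subseteq E$. The associated metric space is separable, so the quotient map onto it has a linear realizer $G$. Let $\cc$ be the image under $G^\perp$ of the set of tokens of level $0$. By Lemma \ref{lem-transpose}, $\cc$ is a total anti-clique and $E(\cc)\subseteq E$.

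Let $\MM=\Nat\times\{0,1\}$, where $(k,0)$ and $(k,1)$ have distance $2^{-k}$ and all other distinct points have distance $1$. The function sending $(k,0)$ to $x_k$ and $(k,1)$ to $y_k$ is uniformly continuous, so it has a linear realizer $H$. Since $H^\perp(\cc)\neq\emptyset$, the trace of $H$ contains a pair $((m,n),\alpha)$ with $\alpha\in\cc$.

Let $\cc'$ be any total anti-clique containing $\alpha$. Then $H^\perp(\cc')$ is a total anti-clique containing $(m,n)$. An anti-clique for $\kappa_\MM$ lies in a single level, so $H^\perp(\cc')$ consists of all tokens of level $m$. For $k>m$, the points $(k,0)$ and $(k,1)$ lie in the extent of one such token. Hence $(x_k,y_k)\in E(\cc')$ by Lemma \ref{lem-transpose}. As $m$ does not depend on $\cc'$, we conclude that $(x_k,y_k)\in D_\alpha\subseteq E(\cc)\subseteq E$ for all $k>m$. \qed

\subsection{The Proof of Theorem \ref{thm-standard}}\label{A-standard}

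Let $\XX$ and $\YY$ have standard representations with bases $(\mathcal{U}_l)_l$ and $(\mathcal{V}_m)_m$. The extent of a token is then its underlying set.

\begin{lemma}\label{lem-glue}
Let $\XX$ be partitioned into cells $C$, each having a number $\varepsilon_C>0$ such that $d(x,y)\geq\varepsilon_C$ for all $x\in C$ and $y\notin C$. If $f:\XX\to\YY$ is uniformly continuous on every cell, it is linearly realizable.
\end{lemma}
\begin{proof}
For each $m$ and $C$, choose $l=l(m,C)$ such that every member of $\mathcal{U}_l$ meeting $C$ is included in $C$ and is mapped into a member of $\mathcal{V}_m$. For each such token $\alpha$, choose a token $\beta(m,\alpha)$ of level $m$ that includes its image. Take the pairs $(\alpha,\beta(m,\alpha))$ as the trace.

Suppose that $(\alpha,\beta(m,\alpha))$ and $(\alpha',\beta(m',\alpha'))$ are distinct and that $\alpha,\alpha'$ are coherent. The inputs intersect, so they lie in the same cell, and the outputs intersect as well. If $m=m'$, the inputs have the same level, so they are equal, and then so are the two pairs. Hence $m\neq m'$, and {\bf (L)} holds. A name of $x$ is sent to a clique with a token of every level, all containing $f(x)$. \qed
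\end{proof}

With a single cell, this recovers the result of \cite{Ma17} that uniformly continuous functions are always linearly realizable. In particular, standard representations are unique up to linear isomorphism.

Clearly (i) implies (ii) and (iii).

\paragraph{(iii) implies (i).}
The identity of $\XX$ is linearly realizable from the representation in (iii) to the standard one. By composition, every function realizable from the standard representation is realizable from the one in (iii). It is therefore uniformly continuous.

\paragraph{(iv) implies (i).}
Suppose that a linear map $F$ tracks a function $f$ that is not uniformly continuous. There are $m$ and points $x_k\neq y_k$ with $d(x_k,y_k)\to0$ and $(f(x_k),f(y_k))\notin E(\mathcal{V}_m)$. Let $\cc$ be the image under $F^\perp$ of the set of tokens of level $m$. By Lemma \ref{lem-transpose}, $\cc$ is a total anti-clique and $(x_k,y_k)\notin E(\cc)$ for all $k$.

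For any point $x$, the tokens of $\cc$ containing $x$ all have the same level $l(x)$, since otherwise two of them would be strictly coherent. Every token of level $l(x)$ containing $x$ belongs to $\cc$, because it lies in a name of $x$, and that name meets $\cc$ at level $l(x)$. Hence
\[
(x,y)\in E(\mathcal{U}_{l(x)})\quad\Longrightarrow\quad l(y)=l(x)\ \mbox{ and }\ (x,y)\in E(\cc).
\]
Now take $x$ from (iv), and choose $\varepsilon>0$ with $\{d<\varepsilon\}\subseteq E(\mathcal{U}_{l(x)})$. Then $l(y)=l(x)$ for all $y\sim_\varepsilon x$. Choose $k$ with $x_k\sim_\varepsilon x$ and $d(x_k,y_k)<\varepsilon$. We get $(x_k,y_k)\in E(\cc)$, a contradiction.

\paragraph{(ii) implies (iv).}
Let $(x_k,y_k)_k$ witness the failure of (iv). Write $C_j(x)$ for the class of $x$ under $\sim_{2^{-j}}$. Let $j(x)$ be the least $j$ such that $C_j(x)$ contains $x_k$ for only finitely many $k$, and put $C(x):=C_{j(x)}(x)$. If $y\in C(x)$, then $C_j(y)=C_j(x)$ for all $j\leq j(x)$, so $C(y)=C(x)$. Thus the sets $C(x)$ form a partition as in Lemma \ref{lem-glue}, with $\varepsilon_{C(x)}=2^{-j(x)}$.

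Passing to a subsequence, we may assume that the cells $C(x_k)$ are pairwise distinct. Define
\[
f(z):=k+\frac12\min\Big(1,\frac{d(z,x_k)}{d(x_k,y_k)}\Big)\qquad\mbox{for }z\in C(x_k),
\]
and $f:=-1$ on the remaining cells. The function $f$ is Lipschitz on each cell, so it is linearly realizable. But $|f(x_k)-f(y_k)|\geq\frac12$ for every $k$, whether or not $y_k\in C(x_k)$. So $f$ is not uniformly continuous, and (ii) fails. \qed

\end{document}
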